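\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{question}{Szpiro's Question}
\newtheorem*{beauville}{Beauville's Theorem}
\renewcommand{\qedsymbol}{\textbf{Q.E.D.}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title[Five singular fibers]{Five singular fibers\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short and elementary proof of the known answer to the following question.

\begin{question}
How few singular fibers can a non-trivial semistable family of curves of genus $g$ over $\PP^1_{\CC}$ have?
\end{question}

The first general bound is in \cite{Be}.

\begin{beauville}
For $g\ge1$ there are at least four, and four occur for $g=1$.
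\end{beauville}

Beauville conjectured that four never occur in higher genus. Tan \cite{Ta} proved this, and gave an example of genus $2$ with five singular fibers. His theorem is the one we reprove.

\begin{theorem}[Tan]\label{main}
Every non-trivial semistable fibration $f:S\to\PP^1_{\CC}$ of genus $g\ge2$ has at least five singular fibers.
\end{theorem}

Tan deduced it from Beauville's results and the strict Arakelov inequality below. Our proof of Theorem~\ref{main} uses neither, but the same two lemmas also give the inequality.

\begin{theorem}[Tan]\label{arakelov}
Let $f:S\to C$ be a semistable fibration of genus $g\ge2$ over a curve of genus $b$, with $s$ singular fibers. If $f$ is not locally trivial, then
\[
\deg f_*\omega_{S/C}<\frac g2\,(2b-2+s).
\]
\end{theorem}

The proof in \cite{Ta} combines Miyaoka's inequality, applied after Kodaira--Parshin base changes, with Xiao's slope inequality; see also Nguyen Khac Viet \cite{Ng}. Liu \cite{Li} replaced Miyaoka's inequality by the Schwarz--Yau lemma for the Weil--Petersson metric. Another approach is to study the case of equality in the Arakelov inequality. This can be done with Higgs bundles, as by Viehweg and Zuo \cite{VZ}, or with M\"oller's characterization of Teichm\"uller curves \cite{Mo}. The most recent such proof is due to Hu, L\"u and Zuo \cite{HLZ}, who obtain much more general results from fiber powers, cyclic covers and Simpson's correspondence.

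Our argument is as follows. Since $g\ge2$, we may assume that $\omega_{S/\PP^1}\otimes f^*\OO(-1)$ has a pencil of sections. For each node of a fiber, take a member of the pencil vanishing there, and multiply these members together. The geometric mean of the factors is a holomorphic $1$-form $\lambda$ on a cyclic cover of each fiber. The norm of $\lambda$, times the norm of the $(0,1)$-part of its derivative, has a subharmonic logarithm. If there are at most four singular fibers, the vanishing at the nodes makes this function decay too fast for the maximum principle.

Apart from the positivity of $\deg f_*\omega_{S/C}$, this needs only Riemann--Roch, the Hodge decomposition for curves, the Cauchy--Schwarz inequality and one integral over an annulus. The proof of Theorem~\ref{main} is complete at the end of Section~3.

The closest earlier work is \cite{VZ} and \cite{HLZ}. Taking a root of a pluricanonical form, and observing that the new singular fibers of the cover do not count, are ideas of Viehweg and Zuo. The norm $\int|\eta|^{2/n}$ and lifted Beltrami differentials are also used in \cite{HLZ}. Lemma~\ref{sub} is a special case of Griffiths' curvature computation \cite{Gr}, and \'etale covers of $S$ are already used in \cite{Be}. What appears to be new is to obtain strictness from a form vanishing at the nodes, so that no case of equality has to be studied. The resulting gain corresponds to the one that Tan obtains by base change.

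\section{Preliminaries}

\noindent\textbf{2.1. Semistable fibrations.}
We work over $\CC$. A semistable fibration is a morphism $f:S\to C$ from a smooth projective surface onto a smooth curve, whose fibers $F_t$ are connected reduced nodal curves containing no $(-1)$-curve. A \emph{node} means a singular point of a fiber. Near a node there are coordinates $x,y$ in which $f$ is given by $t=xy$, and $\omega=\omega_{S/C}$ is generated there by $dx/x=-dy/y$. Put
\[
\chi_f=\deg f_*\omega=\chi(\OO_S)-(g-1)(b-1).
\]
We use the classical theorem of Arakelov and Parshin that \emph{$\chi_f>0$ if $g\ge2$ and $f$ is not locally trivial} \cite[III.18.2]{BHPV}. Over $\PP^1$, a locally trivial fibration of genus $g\ge2$ is trivial, since the fiber has a finite automorphism group.

\medskip
\noindent\textbf{2.2. A subharmonic function.}
The constant $-\infty$ counts as subharmonic. Recall that a subharmonic function on a punctured disc which is bounded above extends subharmonically to the disc.

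Let $Y_t$ be a smooth holomorphic family of compact curves, possibly disconnected, over a disc with coordinate $t$. Identify all the groups $H^1(Y_t,\CC)$ with one space $H$, and put $Q(\alpha,\beta)=i\int\alpha\wedge\beta$. The Hermitian form $Q(\alpha,\bar\beta)$ is positive definite on $H^{1,0}_t$ and negative definite on $H^{0,1}_t$, and these two subspaces are orthogonal. Write $\alpha=\alpha_++\alpha_-$ for the corresponding decomposition, and put $\|\alpha\|^2=|Q(\alpha,\bar\alpha)|$ on each summand.

The spaces $H^{1,0}_t$ form a holomorphic subbundle of the trivial bundle with fiber $H$. Let $\phi$ be a nowhere zero holomorphic section of it, and let $\phi'=d\phi/dt$. Differentiating $\|\phi\|^2=Q(\phi,\bar\phi)$ gives
\begin{equation}\label{curv}
\partial_t\partial_{\bar t}\log\|\phi\|^2
=\frac{\|\phi'_+\|^2\|\phi\|^2-|Q(\phi'_+,\bar\phi)|^2}{\|\phi\|^4}
-\frac{\|\phi'_-\|^2}{\|\phi\|^2}.
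\end{equation}
The first term on the right is non-negative, and it vanishes where $\phi'_+=0$.

\begin{lemma}\label{sub}
Let $\lambda$ be a nowhere zero holomorphic section of $H^{1,0}_t$, and put
\[
h=\|\lambda\|^2,\qquad k=\|\lambda'_-\|^2 .
\]
Then $\log(hk)$ is subharmonic. If $k\equiv0$, then $\log h$ is subharmonic.
\end{lemma}

\begin{proof}
By \eqref{curv}, $\partial_t\partial_{\bar t}\log h\ge-k/h$, which gives the second assertion. For the first, it suffices to show that $\partial_t\partial_{\bar t}\log(hk)\ge0$ at each point $t_0$ with $k(t_0)>0$.

Choose a local holomorphic section $\phi$ of $H^{1,0}_t$ with $\phi(t_0)=\overline{\lambda'_-(t_0)}$. After subtracting $t-t_0$ times another such section, we have $\phi'_+(t_0)=0$. Since $Q(\lambda,\phi)\equiv0$, the holomorphic function $\theta=Q(\lambda',\phi)$ satisfies
\[
\theta=Q(\lambda'_-,\phi)=-Q(\lambda,\phi'_-).
\]
Applying Cauchy--Schwarz to the two expressions, we get
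\[
|\theta|^2\le k\,\|\phi\|^2,\qquad |\theta|^2\le h\,\|\phi'_-\|^2 .
\]
At $t_0$ we have $|\theta|=\|\phi\|^2=k$. By the first inequality,
\[
\log(hk)\ge\log|\theta|^2+\log h-\log\|\phi\|^2
\]
near $t_0$, with equality at $t_0$. Hence, by \eqref{curv} and the second inequality,
\[
\partial_t\partial_{\bar t}\log(hk)\ge-\frac kh+\frac{\|\phi'_-\|^2}{k}\ge0
\qquad\text{at }t_0. \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{main}}

Let $f:S\to C$ be semistable, and let $U\subset C$ be a connected open set with a coordinate $t$. Let $\eta$ be a nonzero holomorphic section of $\omega^n$ over $f^{-1}(U)$, where $n\ge1$. Let $Y$ be the normalization of the surface $\{\lambda^n=\eta\}$ in the total space of $\omega$, with all its components retained. It is an $n$-sheeted branched cover of $f^{-1}(U)$.

Outside a discrete subset of $U$, the fiber $F_t$ is smooth, $\eta$ is not identically zero on $F_t$, and $Y\to U$ is a smooth family of curves $Y_t$. There the tautological section $\lambda$ is a holomorphic $1$-form on each $Y_t$. So Lemma~\ref{sub} attaches to $\eta$ two functions $h>0$ and $k\ge0$ on the complement of this discrete set. We have
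\begin{equation}\label{h}
h(t)=n\int_{F_t}|\eta|^{2/n},\qquad\text{where}\quad
|\psi\,dz^n|^{2/n}=|\psi|^{2/n}\,i\,dz\wedge d\bar z .
\end{equation}
Two rules follow from the definitions. If $\eta$ is multiplied by $\gamma^n$, with $\gamma$ a nowhere zero holomorphic function of $t$, then $h$ and $k$ are multiplied by $|\gamma|^2$. If $t$ is replaced by another coordinate $\tau$, then $h$ is unchanged and $k$ is multiplied by $|dt/d\tau|^2$.

\begin{lemma}\label{est}
Suppose that $0\in U$, and let $t\to0$.
\begin{enumerate}
\item[(a)] If $F_0$ is smooth, then $h$ and $k$ are bounded.
\item[(b)] If $\eta$ vanishes to order at least $m$ at every node of $F_0$, where $1\le m\le n$, then $h$ is bounded and $k=O(|t|^{m/n-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a $C^\infty$ vector field of type $(1,0)$ on the complement of the nodes in $f^{-1}(U)$, with $dt(v)=1$. In local coordinates $(z,t)$ write $v=\partial_t+a\,\partial_z$. The function $\mu=|\partial a/\partial\bar z|$ does not depend on the choice of $z$. We claim that
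\begin{equation}\label{k}
k(t)\le n\int_{F_t}\mu^2\,|\eta|^{2/n}.
\end{equation}

Write $\lambda=\ell\,dz$, where $\ell$ is a local \emph{holomorphic} function on $Y$. The form $\Lambda=\ell\,(dz-a\,dt)$ does not depend on the choice of $z$. It is therefore a $C^\infty$ form of type $(1,0)$ on a neighborhood of $Y_t$, ramification points included, and it restricts to $\lambda$ on the fibers. Let $w$ be any $C^\infty$ vector field of type $(1,0)$ on this neighborhood with $dt(w)=1$. By Cartan's formula, $\lambda'$ is the class of the restriction of $\iota_w\,d\Lambda$ to $Y_t$. Since $\bar\partial\Lambda=-\ell\,\bar\partial a\wedge dt$, the $(0,1)$-component of this restriction is $\ell\,(\partial a/\partial\bar z)\,d\bar z$. Pairing with the holomorphic form $\phi=\overline{\lambda'_-}$, whose norm is $k^{1/2}$, we get
\[
k=\Bigl|\int_{Y_t}\ell\,\frac{\partial a}{\partial\bar z}\,d\bar z\wedge\phi\Bigr|
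\le k^{1/2}\Bigl(\int_{Y_t}\mu^2\,i\lambda\wedge\bar\lambda\Bigr)^{1/2}.
\]
This is \eqref{k}.

The right sides of \eqref{h} and \eqref{k} do not involve $Y$, and (a) follows at once. For (b), use a partition of unity to choose $v$ so that
\[
v=\frac{\bar y\,\partial_x+\bar x\,\partial_y}{|x|^2+|y|^2}
\]
on a small bidisc $|x|,|y|\le r_0$ around each node of $F_0$. The parts of both integrals outside these bidiscs are bounded. By symmetry it remains to consider the annulus in $F_t$ where $|x|\ge|y|$, that is, $|t|^{1/2}\le|x|\le r_0$. Taking $z=x$ and $y=t/x$, we find
\[
a=\frac{\bar t\,x}{|x|^4+|t|^2},\qquad
\mu=\frac{2|t|\,|x|^4}{(|x|^4+|t|^2)^2}\le\frac{2|t|}{|x|^4}.
\]
On this annulus $\eta=O(|x|^m)\,(dx/x)^n$. With $\varepsilon=m/n$, its contributions to \eqref{h} and \eqref{k} are at most constant multiples of
\[
\int_0^{r_0}r^{2\varepsilon-1}\,dr=O(1)
\qquad\text{and}\qquad
|t|^2\int_{|t|^{1/2}}^\infty r^{2\varepsilon-9}\,dr=O(|t|^{\varepsilon-2}). \qedhere
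\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ has at most four singular fibers. Choose a coordinate $t$ on $\PP^1$ and a cubic polynomial $P(t)$ so that they all lie over $\infty$ and the roots of $P$.

\emph{Step 1. We may assume that $\chi_f\ge2$.} If $q(S)=0$, then $\chi_f=p_g(S)+g\ge2$. Otherwise $S$ has a connected \'etale double cover $S'$. The fibers of $f':S'\to\PP^1$ are reduced, so the finite part of its Stein factorization is unramified over $\PP^1$. Hence these fibers are connected. Thus $f'$ is a semistable fibration with the same critical values as $f$. Both $\chi(\OO_S)$ and $g-1$ are doubled, so $\chi_{f'}=2\chi_f\ge2$, and we replace $f$ by $f'$.

\emph{Step 2. A form vanishing at the nodes.} Put $M=\omega(-F_\infty)$. Riemann--Roch on $\PP^1$ gives
\[
h^0(S,M)=h^0\bigl(f_*\omega\otimes\OO(-1)\bigr)\ge\chi_f\ge2 .
\]
So every point of $S$ is a zero of some nonzero section of $M$. Choose $n\ge1$ points which include all the nodes, take such a section for each of them, and let $\eta$ be the product. It is a nonzero section of $M^n$ vanishing at every node. Let $h$ and $k$ be the functions attached to $\eta$ over $U=\CC$.

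\emph{Step 3. The maximum principle.} By Lemma~\ref{est}, $h$ and $|P|^2hk$ are bounded near every point of $\CC$. Near $\infty$ put $\tau=1/t$. As a section of $\omega^n$ we have $\eta=\tau^n\tilde\eta$, where $\tilde\eta$ is holomorphic and vanishes at the nodes of $F_\infty$. Let $\tilde h,\tilde k$ be attached to $\tilde\eta$ and $\tau$. Then $h=|\tau|^2\tilde h$ and $k=|\tau|^6\tilde k$. Since $\deg P=3$, Lemma~\ref{est} with $m=1$ gives
\[
h=O(|\tau|^2),\qquad |P|^2hk=O\bigl(|\tau|^2\,\tilde h\,\tilde k\bigr)=O(|\tau|^{1/n}).
\]
By Lemma~\ref{sub}, $\log(|P|^2hk)$ therefore extends to a subharmonic function on $\CC$ which tends to $-\infty$ at infinity. By the maximum principle it is identically $-\infty$, so $k\equiv0$. Now Lemma~\ref{sub} shows that $\log h$ also extends subharmonically to $\CC$. It too tends to $-\infty$ at infinity, so $h\equiv0$. This contradicts $\eta\ne0$.
\end{proof}

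\section{The proof of Theorem~\ref{arakelov}}

Over an arbitrary base, integration replaces the maximum principle. Let $\Sigma\subset C$ be the reduced divisor of critical values, and put $A=2b-2+s$.

\begin{proposition}\label{deg}
Let $L$ be a line bundle of degree $d>0$ on $C$. Suppose that a nonzero section $\eta$ of $\omega^n\otimes f^*L^{-1}$ vanishes to order at least $m$ at every node, where $n\ge1$ and $0\le m\le n$. Then
\[
2d\le nA-\frac{ms}2 .
\]
\end{proposition}

The case $m=0$ is the inequality of Viehweg and Zuo \cite{VZ}.

\begin{proof}
First let $m\ge1$. Fix smooth metrics on $L$ and $T_C$. For a local coordinate $t$ and a local generator $e$ of $L$, let $h,k$ be attached to the section $\eta e$ of $\omega^n$. By the two rules in Section~3, the functions
\[
u=\log(hk)-\frac2n\log|e|^2-\log|\partial_t|^2,\qquad
u_0=\log h-\frac1n\log|e|^2
\]
are independent of $t$ and $e$. By Lemmas~\ref{sub} and~\ref{est}, $\log(hk)$ extends subharmonically across every non-critical value, and $\log(hk)+(1-\frac m{2n})\log|t|^2$ does so across a critical value $t=0$. If $k\not\equiv0$, then $u$ is integrable on $C$, and as currents
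\[
\frac i{2\pi}\partial\bar\partial u\ \ge\ \frac2n\,c_1(L)+c_1(T_C)-\Bigl(1-\frac m{2n}\Bigr)\Sigma .
\]
The left side has integral zero, which gives the inequality. If $k\equiv0$, the same reasoning applied to $u_0$ gives $d\le0$, contrary to hypothesis.

If $m=0$, multiply $\eta^j$ by an equation of $f^*\Sigma$. The case already proved gives $2(jd-s)\le jnA$ for large $j$, so $2d\le nA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{arakelov}]
If a vector bundle $W$ on $C$ has slope at least $\rho$ and $\deg L=\lfloor\rho\rfloor-b$, then Riemann--Roch gives
\begin{equation}\label{rr}
h^0(W\otimes L^{-1})\ge\operatorname{rank}W .
\end{equation}

Suppose first that $s=0$. Then $\omega^2=12\chi_f$ by Noether's formula. For $n\ge2$ the bundle $f_*\omega^n$ has rank $(2n-1)(g-1)$ and degree $(6n^2-6n+1)\chi_f$. Apply \eqref{rr} to it, use Proposition~\ref{deg} with $m=0$, and let $n\to\infty$. We get $0<\chi_f\le(g-1)A/6$, which implies the theorem.

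Now let $s>0$. Let $E\subset f_*\omega$ be the maximal destabilizing subbundle, of slope $\nu\ge\chi_f/g>0$. If $E$ has rank one, then $\nu>\chi_f/g$ because $g\ge2$, and $2\nu\le A$ by Proposition~\ref{deg}. So we may assume that $E$ has rank at least two.

Symmetric powers of a semistable bundle are semistable in characteristic zero \cite[\S6.4]{La}. Hence the image $W$ of $\operatorname{Sym}^nE$ in $f_*\omega^n$ has slope at least $n\nu$. Its rank is at least $n+1$, since the monomials of degree $n$ in two independent $1$-forms on a smooth fiber are independent. Take $L$ of degree $d=\lfloor n\nu\rfloor-b$. By \eqref{rr}, $\omega^n\otimes f^*L^{-1}$ has at least $n+1$ independent sections.

Put $m=4b+4$. Vanishing to order $m$ at all the nodes imposes a number of linear conditions which does not depend on $n$. So Proposition~\ref{deg} applies for large $n$, and
\[
2(n\nu-b-1)<2d\le nA-(2b+2).
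\]
Thus $2\nu<A$, and $\chi_f\le g\nu<gA/2$.
\end{proof}

\end{document}
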